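\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\left\|#1\right\|_{\mathrm{ind}}}
\newcommand{\sq}[1]{\left\|#1\right\|_{L^1(\ell^2)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}

\title{Isomorphic types of invariant complemented subspaces\\ of $H^1(\D^2)$ and $H^1(\D^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rzeszut and Wojciechowski found an idempotent Fourier multiplier on $H^1$ of the bidisc whose range is isomorphic to the independent sum of the spaces $H^1_n$. We determine the isomorphic type of the range of every idempotent multiplier on the bidisc. Exactly five infinite dimensional spaces occur, and simple density conditions on the spectrum decide between them. On the tridisc there are uncountably many types.
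\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We study the ranges of idempotent Fourier multipliers on the Hardy space of the polydisc. After a harmless shift of all frequencies we take $\N=\{1,2,\ldots\}$.

\begin{deff}
For $E\subset\N^d$ let $H^1_E$ be the closed span in $L^1(\T^d)$ of the characters $e_n$, $n\in E$. Put $H^1(\D^d)=H^1_{\N^d}$, $H^1=H^1(\D)$ and $H^1_n=H^1_{\{1,\ldots,n\}}$. We call $E$ an $M$-set if $\one_E$ is a multiplier of $H^1(\D^d)$ of norm at most $M$, and idempotent if it is an $M$-set for some $M$.
\end{deff}

By Rudin's averaging argument, the spaces $H^1_E$ with $E$ idempotent are exactly the translation invariant complemented subspaces. For $d=1$, Klemes \cite{K} proved that an idempotent set differs from a periodic set by a finite union of lacunary sets. So only $\ell^2$ and $H^1$ occur as infinite dimensional ranges.

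For $d=2$, Rzeszut and Wojciechowski \cite{RW} decided when $\bigcup_k\{n:n_1+n_2=d_k,\ N_k\mid n_1\}$ is idempotent, for lacunary $d_k$ and $N_k\mid N_{k+1}$. For $d_k=N_{k+1}=k!$ they identified the range as the independent sum
\[V=\Big(\bigoplus_nH^1_n\Big)_{\mathrm{ind}},\qquad \ind{(g_n)}=\int\Big(\sum_n|g_n(x_n)|^2\Big)^{1/2}dx_1\,dx_2\ldots,\]
whose dyadic form is due to M\"uller and Schechtman \cite{MS}. Rzeszut \cite{R} later removed the divisibility assumption from the construction. We identify the range for an arbitrary idempotent set.

A \emph{line} $\ell$ will mean the set of lattice points on a rational line. The \emph{density of $E$ on $\ell$} is the proportion of $E$ in $\ell\cap\N^2$, understood asymptotically if this set is infinite.

\begin{thm}\label{A}
Let $E\subset\N^2$ be an infinite idempotent set. Then $H^1_E$ is isomorphic to the space given by the first of the following cases that applies.\\
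(a) $H^1(\D^2)$, if $\limsup_{X\to\infty}X^{-2}\#(E\cap[1,X]^2)>0$.\\
(b) $H^1(\ell^2)$, if the density of $E$ is bounded away from $0$ on infinitely many parallel lines.\\
(c) $H^1$, if $E$ has positive density on a line $\ell$ with $\ell\cap\N^2$ infinite.\\
(d) $V$, if $E$ contains arbitrarily long arithmetic progressions.\\
(e) $\ell^2$ otherwise.\\
All five cases occur, and the five spaces are pairwise non-isomorphic.
\end{thm}

No such list exists in more variables.

\begin{thm}\label{B}
For $d\ge3$ the space $H^1(\D^d)$ has uncountably many pairwise non-isomorphic translation invariant complemented subspaces.
\end{thm}

Section 1 extends the $L^1$ Stein inequality of \cite{RW,R} to progressions in arbitrary directions. In Section 2 we cover the non-periodic part of an idempotent set by families to which this inequality applies. Theorem \ref{A} is proved in Section 3 and Theorem \ref{B} in Section 4. In Section 5 we answer a question from \cite{RW} by showing that $V$ is not the predual of Rosenthal's space.

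\section{A Stein inequality along progressions}

For $v\in\Z^d$ put $|v|=(|v_1|,\ldots,|v_d|)$. Inequalities between vectors and boxes $[a,b]$ are understood coordinatewise. For a Hilbert space valued function, $|F|$ is its pointwise norm. We use three standard facts.

(F1) An operator between subspaces of $L^1$ spaces keeps its norm when applied to Hilbert space valued functions (Marcinkiewicz--Zygmund), or to one variable of a function of several variables (Fubini).

(F2) Fix a smooth $\phi\ge0$ supported in $(\frac12,2)$ with $\sum_{j\ge0}\phi(2^{-j}x)=1$ for $x\ge1$. Let $\Delta_\alpha$ have the symbol $\prod_i\phi(2^{-\alpha_i}n_i)$. Then $\|f\|_1\sim\sq{(\Delta_\alpha f)_\alpha}$ for Hilbert space valued $f\in H^1(\D^d)$. This follows from Stein's multiplier theorem \cite{S}, (F1) and Khintchine's inequality.

(F3) For Hilbert space valued $g_k$ we have (\cite{JS}, \cite[Corollary 5.4]{RW})
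\[\ind{(g_k)}\sim\inf_{g_k=g_k'+g_k''}\ \sum\|g_k'\|_1+\Big(\sum\|g_k''\|_2^2\Big)^{1/2}.\]
In particular $\sq{(g_k)}\lesssim\ind{(g_k)}$, whatever the joint distribution.

Suppose that $\mathcal A_k$ are sets of indices and each $\alpha$ lies in boundedly many of them. If $f_k$ are analytic and $\Delta_\alpha f_k=0$ for $\alpha\notin\mathcal A_k$, then (F2) gives
\begin{equation}\label{LP}
\sq{\Big(\sum_{\alpha\in\mathcal A_k}\Delta_\alpha f\Big)_k}\lesssim\|f\|_1,\qquad \Big\|\sum f_k\Big\|_1\lesssim\sq{(f_k)}.
\end{equation}
A set $A\subset\N^2$ is \emph{sparse} if it has boundedly many points in each dyadic rectangle $[2^j,2^{j+1})\times[2^k,2^{k+1})$. Then $\sum_{n\in A}|\widehat f(n)|^2\lesssim\sum\|\Delta_\alpha f\|_1^2\lesssim\|f\|_1^2$. So $A$ is idempotent, and the $L^1$ and $L^2$ norms are equivalent on $H^1_A$.

For $d=1$ the next lemma is essentially \cite[Theorem 2.3]{RW} as extended in \cite{R}. The proof is different.

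\begin{lem}\label{stein}
Let $v_k\in\Z^d\setminus\{0\}$ and $D_k\in\N$ be such that the boxes $[|v_k|,6D_k|v_k|]$ are pairwise disjoint. Let $F_k$ be Hilbert space valued polynomials with spectra in $\{|n|\le D_k|v_k|\}$, and put $g_k=\sum_j\widehat{F_k}(jv_k)e_j$. Then $\ind{(g_k)}\le C_d\sq{(F_k)}$.
\end{lem}
\begin{proof}
We may assume that there are finitely many $k$. By (F3) it suffices to estimate $\sum\int\langle g_k,\varphi_k\rangle$ when $|\varphi_k|\le1$ and $\sum\|\varphi_k\|_2^2\le1$. Let $K_m$ be the Fej\'er kernel, $\widehat{K_m}(j)=(1-|j|/m)_+$. After convolution with $2K_{2D_k}-K_{D_k}$ we may assume instead that $\deg\varphi_k\le2D_k$ and $|\varphi_k|\le3$. Put $\Phi_k(t)=\varphi_k(\langle v_k,t\rangle)$ and $h_k=|F_k||\Phi_k|$. Then
\[\Big|\int\langle g_k,\varphi_k\rangle\Big|=\Big|\int\langle F_k,\Phi_k\rangle\Big|\le\int h_k.\]

The function $h_k$ is the norm of $F_k\otimes\Phi_k$, whose spectrum lies in $\{|n|\le m\}$ with $m=3D_k|v_k|$. Hence
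\[h_k\le u_k:=h_k*\bigotimes_i(2K_{2m_i}+K_{m_i}),\]
where $K_0=1$. The spectrum of $u_k$ lies in $\{|n|\le6D_k|v_k|\}$, and $\int u_k=3^d\int h_k$.

Write $k\to l$ if $|v_l|\not\le6D_k|v_k|$. In this case $\int u_k|\Phi_l|^2=\|\varphi_l\|_2^2\int u_k$. So $W_k=|\Phi_k|^2+\sum_{l:k\to l}|\Phi_l|^2$ satisfies $\int h_kW_k\le(9+3^d)\int h_k$. With $\lambda=2(9+3^d)$, Markov's inequality gives
\[\int h_k\le2\int_{W_k\le\lambda}h_k.\]
Disjointness of the boxes means that $k\to l$ or $l\to k$ whenever $k\ne l$. At any point, the set $S=\{k:W_k\le\lambda\}$ therefore satisfies
\[\Big(\sum_S|\Phi_k|^2\Big)^2\le2\sum_S|\Phi_k|^2W_k\le2\lambda\sum_S|\Phi_k|^2.\]
By Cauchy--Schwarz, $\sum\int h_k\le2(2\lambda)^{1/2}\sq{(F_k)}$.
\end{proof}

A \emph{progression} with step $v\ne0$ is a set $a+\Z v\subset\Z^2$. Steps are counted up to sign. A \emph{chord} is the trace of a progression on $\N^2$ with at most $K$ terms removed at each end. We write it as $C=\{a_C+jv:1\le j\le m_C\}$, where $m_C\le\infty$.

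\begin{deff}
A system is a family of disjoint chords, with a common $K$, such that:\\
(i) each dyadic rectangle meets boundedly many chords;\\
(ii) either all chords have the same step, or the chords with step $v$ lie in a rectangle $[|v|,m_v|v|]$, $m_v\in\N$, and the rectangles $[|v|,24m_v|v|]$ are pairwise disjoint.\\
We denote by $Y_v$ the space of all $(g_C)\in H^1(\ell^2)$, indexed by the chords with step $v$, such that $g_C\in H^1_{m_C}$.
\end{deff}

\begin{thm}\label{system}
The union $A$ of a system is idempotent. The formula $g_C=\sum_{j=1}^{m_C}\widehat f(a_C+jv)e_j$ defines an isomorphism of $H^1_A$ onto $(\bigoplus_vY_v)_{\mathrm{ind}}$ which preserves $L^2$ norms.
\end{thm}
\begin{proof}
Let $\mathcal A_C$ consist of those $\alpha$ for which the symbol of $\Delta_\alpha$ is not identically zero on $C$. The inverse map is bounded by \eqref{LP} and (F3). It remains to bound $f\mapsto(g_C)$ on all polynomials in $H^1(\D^2)$.

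Put $F_C=\sum_{\alpha\in\mathcal A_C}\Delta_\alpha f$, and let $F_v=(e_{-a_C}F_C)_C$, where $C$ runs over the chords with step $v$. By \eqref{LP}, $\sq{(F_v)}\lesssim\|f\|_1$. The functions $\tilde g_v=\sum_j\widehat{F_v}(jv)e_j$ satisfy $\ind{(\tilde g_v)}\lesssim\|f\|_1$. For a single step this is the contractivity of a conditional expectation. Otherwise it is Lemma \ref{stein} with $D_v=4m_v$.

Each $g_C$ is obtained from the component $\tilde g_C$ by deleting at most $2K$ coefficients. Deleting one coefficient from every component changes the norm by at most $(\sum_C\|\tilde g_C\|_1^2)^{1/2}\le\ind{(\tilde g_v)}$.
\end{proof}

\section{Covering idempotent sets by chords}

A \emph{signed sum} of sets is a sum of their indicators with coefficients $\pm1$. Cohen's theorem \cite{C} says that an integer valued Fourier--Stieltjes transform on a discrete abelian group is a finite signed sum of cosets. For a $\{0,1\}$-valued transform, Green and Sanders \cite{GS} bound the number of terms by a function of the norm.

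The restriction of an $M$-set to an interval $I$ of a progression defines a multiplier of norm at most $M$ on the polynomials with spectrum in $I$. If such intervals exhaust $\Z$ or $\N$, any pointwise limit is a multiplier of $L^1(\T)$ or of $H^1$ respectively. The first lemma is a relative of the estimates in \cite{K}.

\begin{lem}\label{dens}
For all $M$ and $\delta>0$ there is $L$ with the following property. If two blocks of at least $L$ consecutive terms of one progression lie in $\N^2$, then the proportions of any $M$-set in them differ by less than $\delta$.
\end{lem}
\begin{proof}
Take counterexamples $E$ with $L\to\infty$ such that both proportions converge. Choose an irrational $\theta$ strictly between the limits. Let $\sigma$ be the partial sums of $\one_E-\theta$ along the progression. Then $\sigma$ is $1$-Lipschitz, rises by at least $2h$ on one block and falls by at least $2h$ on the other, where $h\to\infty$.

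Let $[x,z]$ be the smallest interval containing both blocks. Changing the sign of $\sigma$ if necessary, assume $\sigma(x)\le\sigma(z)$, and let $[c,d]$ be the block on which $\sigma$ falls. Either $\sigma(c)\ge\sigma(x)+h$ or $\sigma(d)\le\sigma(z)-h$. Accordingly, the maximum of $\sigma$ on $[x,d]$, or its minimum on $[c,z]$, is attained at distance at least $h$ from the ends of that interval.

Move this point to $0$ and take a pointwise limit. By Cohen's theorem the limit set is periodic up to a finite set, with a rational density $\rho$. The limit of $\sigma-\sigma(0)$ equals $\pm(\rho-\theta)j+O(1)$ and has a global extremum. This is impossible.
\end{proof}

An \emph{$L$-grid} is a set $\{a+iv+jw:0\le i,j<L\}$ with linearly independent $v,w\in\N^2$.

\begin{lem}\label{periodic}
For every idempotent $E\subset\N^2$ there is a set $P\subset\N^2$, periodic in both variables, such that for some $L$ the set $Z=E\triangle P$ contains no $L$-grid.
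\end{lem}
\begin{proof}
A subsequence of $E-(k,k)$ converges pointwise. By Cohen's theorem the limit is periodic outside finitely many lines. Keeping $k$ constant modulo the period, we find $P$ such that the idempotent set $Z$ misses arbitrarily large squares in $\N^2$.

Take $L$ from Lemma \ref{dens} for $Z$ and $\delta=\frac14$, and suppose that $\Gamma\subset Z$ is an $L$-grid. Some translate $\Gamma'=\Gamma+kv+lw$ lies in $\N^2\setminus Z$. Each of $\Gamma,\Gamma'$ can be moved to $\Gamma+k_+v+l_+w$ by adding first a nonnegative multiple of $v$ and then one of $w$. By Lemma \ref{dens}, applied to rows or columns, each of these four moves changes the proportion of $Z$ by less than $\frac14$. This is a contradiction.
\end{proof}

To localise Cohen's theorem we use an ultrapower ${}^*\Z$ along a free ultrafilter on $\N$. Ultraproducts of sets and functions are called internal. We use \L o\'s's theorem freely, in particular induction for internal sets. For $s\in{}^*\N^2$ put $\|x\|=\max_i|x_i|/s_i$. Let $G_s$ be the discrete group of all $x\in{}^*\Z^2$ with $\|x\|$ infinitesimal. If $n\ge s$, then $n+G_s\subset{}^*\N^2$.

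Let $Z$ be an ultraproduct of $M$-sets $Z_k$. For $n\ge s$ the function $\one_Z(n+\cdot)$ on $G_s$ is the transform of a measure $\mu_n$ on $\widehat{G_s}$. Moreover, for $n_1,\ldots,n_r\ge s$,
\begin{equation}\label{MZ}
\|(\mu_{n_1},\ldots,\mu_{n_r})\|_{M(\widehat{G_s};\ell^2_r)}\le Mr^{1/2}.
\end{equation}
Indeed, a polynomial $f$ on $\widehat{G_s}$ is represented by uniformly bounded polynomials $f_k$ on $\T^2$. The joint moments of finitely many polynomials depend only on their coefficients and on additive relations between their frequencies. So joint distributions, and hence $L^1(\ell^2_r)$ norms, converge along the ultrafilter. Apply (F1) to the multiplier $\one_{Z_k}$ and the functions $e_{n_{i,k}}f_k$, $i\le r$. In the limit, the symbol $(\one_Z(n_i+\cdot))_{i\le r}$ maps $L^1$ to $L^1(\ell^2_r)$ with norm at most $Mr^{1/2}$. This is \eqref{MZ}.

\begin{lem}\label{local}
For all $M,L$ there is $N\ge2$ such that the following holds for every $M$-set $Z$, every $n\in\N^2$ and $B=\{x:|x-n|\le n/N\}$.\\
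(i) If $Z$ contains no $L$-term arithmetic progression, then $\#(Z\cap B)\le N$.\\
(ii) If $Z$ contains no $L$-grid, then $\one_Z$ agrees on $B$ with a signed sum of at most $N$ progressions and points.
\end{lem}
\begin{proof}
Take counterexamples with $N\to\infty$, pass to the ultraproduct and put $s=n$. The ultraproduct of the boxes lies in $n+G_s$. So it suffices to prove the assertions on $n+G_s$, with finitely many points and internal progressions.

Apply Cohen's theorem and collect the terms with commensurable groups. This gives a finite sum $\widehat{\mu_n}=\sum_Hg_H$ over pairwise incommensurable subgroups of $G_s$. Each $g_H$ is nonzero, integer valued, $H$-invariant and supported on finitely many cosets of $H$. Call $H$ \emph{maximal} if $H\cap H'$ has infinite index in $H$ for all other $H'$ in the sum. Every group in the sum has a finite index subgroup contained in a maximal one.

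Let $H$ be maximal. By B.~H.~Neumann's lemma, $H$ is not covered by finitely many cosets of the groups $H\cap H'$. Hence every finite subset of $H$ has a translate on which $g_H\ne0$ and all the other $g_{H'}$ vanish. Thus
\begin{equation}\label{config}
\text{every finite subset of a maximal $H$ has a translate in $Z$.}
\end{equation}
In case (i) this forces all the groups to be trivial, as required.

For (ii) we first arrange that every $H$ is the trace on $G_s$ of an internal set. Let $H$ be maximal, and let the other $g_{H'}$ be supported on $r$ cosets in total. Choose $h_0,\ldots,h_{2r}\in H$ which are pairwise incongruent modulo each $H'$. For every $x$, the majority of the numbers $\widehat{\mu_n}(x+h_i)$ equal $g_H(x)$. So $g_H$ is the restriction of an internal function. Its group of periods contains $H$ with finite index. This group is defined by the finitely many equations $g_H(a+x)=g_H(a)$, where $a$ runs over representatives of the support modulo $H$. Replace $H$ by this group, subtract $g_H$, and repeat.

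By internal induction, an internal path which starts at $0$, stays in $G_s$ and has its steps in $H$ now ends in $H$. Suppose that some $H$ contains linearly independent vectors $v,w$. We may take $H$ maximal. Put $\rho=\|v\|+\|w\|$. Every $x=kv+lw$ with $k,l\in{}^*\Z$ and $\|x\|\le10\rho$ lies in $H$, because the path $\lfloor tk\rfloor v+\lfloor tl\rfloor w$, $0\le t\le1$, stays in the ball of radius $11\rho$. So $H$ has points within distance $\rho$ of $(9\rho s_1,2\rho s_2)$ and of $(2\rho s_1,9\rho s_2)$. These two points are independent and have positive coordinates. By \eqref{config}, $Z$ contains an $L$-grid, which is excluded.

Thus each nontrivial $H$ lies on a line. Being the trace of an internal set, it has a shortest nonzero element $v$. Division with remainder gives $H={}^*\Z v\cap G_s$, which proves (ii).
\end{proof}

Each dyadic rectangle is covered by boundedly many boxes $B$. So in case (i) the set is sparse, with a bound depending only on $M$ and $L$.

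From now on $Z$ is the set from Lemma \ref{periodic}. By (ii), after increasing $N$,
\begin{equation}\label{thin}
\text{in each dyadic rectangle, $Z$ is covered by at most $N$ lines.}
\end{equation}

\begin{lem}\label{lines}
After a further increase of $N$, every line $\ell$ carries a signed sum $p_\ell$ of at most $N$ progressions contained in $\ell$, such that $\one_{Z\cap\ell}-p_\ell$ is nonzero at no more than $N$ points of each dyadic rectangle.
\end{lem}
\begin{proof}
The sets $Z\cap\ell$ are $M$-sets with a common $M$. Suppose that $\ell\cap\N^2$ has $m<\infty$ points. We may assume $m\ge4$. The middle point satisfies $n\ge m|u|/4$, where $u$ is the step of $\ell$. Lemma \ref{local}(ii) gives a signed sum $p$ of boundedly many progressions and points in $\ell$ which agrees with $\one_Z$ on $cm$ consecutive points. Here $c>0$ does not depend on $\ell$.

If $\ell\cap\N^2$ is infinite, let $p$ be the periodic part of $\one_{Z\cap\ell}$ given by Klemes' theorem. It agrees with $\one_Z$ on arbitrarily long blocks. As a limit of translates it has norm at most $M$, so by \cite{GS} it is again a signed sum of bounded length.

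In both cases let $Y\subset\N^2$ be the support of $\one_{Z\cap\ell}-p$. Then $\one_Y$ is a fixed polynomial in this function, so $Y$ is an $M'$-set with $M'$ independent of $\ell$. If $Y$ contained $L'$ consecutive terms of a progression, it would miss at least $\lfloor c(L'-1)\rfloor$ consecutive terms of the same progression in $\N^2$. By Lemma \ref{dens}, $L'$ is bounded. By Lemma \ref{local}(i), $Y$ is sparse uniformly in $\ell$. Now drop the single points from $p$.
\end{proof}

Deleting terms, we may assume that \emph{no nonempty subsum of $p_\ell$ vanishes identically}. Let $\mathcal P$ be the set of progressions which occur in some $p_\ell$ and meet $\N^2$.

\begin{lem}\label{overlap}
There is $K\in\N$ with the following properties.\\
(i) Each dyadic rectangle meets boundedly many of the chords $\{n\in C\cap\N^2:n\ge K|v|\}$, where $C\in\mathcal P$ and $v$ is its step.\\
(ii) For each $s\in\N^2$, at most $K$ steps $v$ with $K|v|\le s$ belong to members of $\mathcal P$ having a point $n\ge s$.
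\end{lem}
\begin{proof}
We work in the ultrapower. For $v\in G_s$ let $H_v={}^*\Z v\cap G_s$, and let $\lambda_v$ be the Haar measure of $H_v^\perp$. Call nonzero $v,w\in G_s$ equivalent if $w$ is a standard rational multiple of $v$. If they are not equivalent, then one of them, say $v$, has no nonzero standard multiple in the group of the other. The character $v$ is then uniformly distributed under $\lambda_w$ and constant under $\lambda_v$. So $\lambda_v\perp\lambda_w$. In the same way $\lambda_v\perp\lambda_0$.

Let $n\ge s$. By \eqref{thin} and Lemma \ref{lines}, on $n+G_s$ the function $\one_Z$ is a finite sum of functions $p_\ell$ plus a finitely supported function. Any given line may be included in this sum. A progression with step $w$ meets $n+G_s$, if at all, in a coset of $H_w$ when $w\in G_s$, and in one point otherwise. So $\mu_n$ splits into mutually singular parts: one for each class of steps, and one which is absolutely continuous with respect to $\lambda_0$.

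Suppose that $n\in\ell$ and that $v\in G_s$ is a step of $p_\ell$. The terms of $p_\ell$ with steps equivalent to $v$ have a nonzero sum. This sum is invariant under ${}^*\Z jv$ for some standard $j\ge1$, so it is not identically zero on $n+G_s$. We draw two conclusions. First, by mutual singularity, $p_\ell$ is not finitely supported on $n+G_s$. Second, since parallel lines are disjoint, the part of $\mu_n$ in the class of $v$ is nonzero. Its Fourier coefficients are integers, so its norm is at least $1$.

Take $s=n$ in the first conclusion. It shows that for a large standard $K$, if $n\in\ell\cap\N^2$ and $n\ge K|v|$ for a step $v$ of $p_\ell$, then $\ell$ is one of the lines \eqref{thin} for the dyadic rectangles meeting $[n/2,2n]$. This gives (i).

Suppose that $r$ pairwise inequivalent steps in $G_s$ belong to progressions with points $n_1,\ldots,n_r\ge s$. By the second conclusion the left side of \eqref{MZ} is at least $r$. So $r\le M^2$. Consequently there is a standard $k$, independent of $s$, such that among any more than $M^2$ steps as in (ii) with $k|v|\le s$, two satisfy $av=bw$ with $0<|a|,|b|\le k$. Hence there are at most $2k^2M^2$ such steps.
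\end{proof}

\begin{thm}\label{cover}
The set $Z$ is covered by a sparse set and finitely many systems, each of which has a single step or has all $Y_v$ finite dimensional. If $Z$ fails the condition in Theorem \ref{A}(b), then each step has finitely many chords. If it also fails the condition in (c), then all $Y_v$ are finite dimensional.
\end{thm}
\begin{proof}
Let $m_v$ be the supremum of $\#(C\cap\N^2)$ over all $C\in\mathcal P$ with step $v$. Keep the chords of Lemma \ref{overlap}(i) for which $m_v\ge8K$. We have discarded boundedly many points on each line. By \eqref{thin} and Lemma \ref{lines}, the uncovered part of $Z$ is sparse.

Consider first the steps with $m_v<\infty$. Their coordinates have opposite signs, and their chords lie in $[|v|,m_v|v|]$. The longest progression with step $v$ has a point $n\ge m_v|v|/4$. By Lemma \ref{overlap}(ii), the rectangles $Q_v=[K|v|,m_v|v|/4]$ have bounded overlap. So do the rectangles $Q_v'=[|v|,24m_v|v|]$, since $s\in Q_v'$ implies $(2^as_1,2^bs_2)\in Q_v$ for some bounded integers $a,b$.

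In logarithmic coordinates the $Q_v'$ are squares. If $Q_w'$ meets $Q_v'$ and $m_w\ge m_v$, then $Q_w'$ contains a corner of $Q_v'$. So each $v$ has boundedly many such $w$. Colour finite subfamilies greedily in order of decreasing $m_v$, and use compactness. This splits the steps into finitely many classes with disjoint $Q_v'$. Each class gives a system with finite dimensional $Y_v$.

There are at most $3K$ steps with $m_v=\infty$, by Lemma \ref{overlap}(ii) for $s=(S,S),(S,1),(1,S)$ and $S\to\infty$. Each of them gives a system with a single step. If such a step occurs on finitely many lines, then one of these has infinite trace on $\N^2$ and $p_\ell\ne0$. So $Z$ satisfies the condition in (c).

Suppose that it occurs on infinitely many lines $\ell_k$. Then $\#(\ell_k\cap\N^2)$ is infinite or tends to infinity. Identify $\ell_k$ with $\Z$. Along a subsequence, $p_{\ell_k}=q+r_k$, where $q$ is a fixed nonempty subsum and the steps in $r_k$ tend to infinity. Any $m$ consecutive points of a line meet $O(\log m)$ dyadic rectangles. Hence the density of $Z$ on $\ell_k$ tends to the density of the support of $q$, which is positive. So $Z$ satisfies the condition in (b).
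\end{proof}

\section{Isomorphic types on the bidisc}

Write $X\prec Y$ if the identity of $X$ factors through $Y$. Write $X\prec_2Y$ if the two operators can be chosen bounded in the $L^2$ norms as well.

We need three known results. First, $V\prec H^1$ (\cite{MS}, \cite[Theorems 3.1 and 5.12]{RW}). Second, there is an isomorphism of $H^1$ onto the dyadic space $H^1(\delta)$ which is also an isomorphism in the $L^2$ norms (Wojtaszczyk, see \cite[Theorem 5.13]{RW}). Third, $H^1$ is isomorphic to its $\ell^1$-sum \cite{M}. By (F1) the same holds for $H^1(\ell^2)$ and $H^1(\D^2)$. If $Y$ is one of these three spaces, Pe\l czy\'nski's decomposition principle shows that $X\prec Y\prec X$ implies $X\simeq Y$.

The next lemma combines known devices; see \cite[Section 5]{RW} and \cite{M}. The reflection argument is due to Bourgain and Pe\l czy\'nski. Note that $H^1_n$ is a space of the form $Y_v$.

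\begin{lem}\label{Y}
The following hold with absolute constants.\\
(i) $Y_v\prec_2H^1(\ell^2)$. If $v$ has finitely many chords, then $Y_v\prec_2H^1$. If $\dim Y_v<\infty$, the embedding into $H^1$ can be chosen with range in some $H^1_n$.\\
(ii) Operators defined on the spaces $Y_v$, and uniformly bounded in both the $L^1$ and $L^2$ norms, induce a bounded operator between the independent sums.
\end{lem}
\begin{proof}
If the chords are infinite, $Y_v$ is itself a Hilbert space valued $H^1$. Otherwise put $\check g_C(x)=e_{m_C+1}(x)g_C(-x)$ and $Jg=(g,\check g)$. Choose a smooth $\chi$ on $[0,\infty)$ which vanishes beyond $\frac23$ and satisfies $\chi(x)+\chi(1-x)=1$ on $[0,1]$. Let $S$ act on the component $C$ with the symbol $\chi(j/(m_C+1))$. This is a Calder\'on--Zygmund operator with a diagonal kernel and uniform constants, so it is bounded on $H^1(\ell^2)$. The map $(h,h')\mapsto Sh+(Sh')^\vee$ takes values in $Y_v$ and is a left inverse of $J$.

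Next we check that $H^1(\ell^2_r)\prec_2H^1$ uniformly in $r<\infty$. By (F1) we may use the dyadic model. Write $f=d_0+\sum_{k\ge1}d_k\varepsilon_k$, where $d_k=(d_{k,i})_{i\le r}$ depends on the signs $\varepsilon_1,\ldots,\varepsilon_{k-1}$. Insert new independent signs $\eta_{k,1},\ldots,\eta_{k,r}$ just before $\varepsilon_k$, and at the very beginning for $k=0$. The map $f\mapsto\sum d_{k,i}\eta_{k,i}$ preserves the square function. For a left inverse, take the predictable coefficient of each $\eta_{k,i}$ and average it over all the $\eta$'s. This is a contraction in both norms.

Suppose that $\dim Y_v<\infty$ and that $A:Y_v\to H^1$ has a left inverse $B$. Then $g\mapsto B(K_n*Ag)$ tends to the identity in both operator norms. So $K_n*A$ can replace $A$ for large $n$. This proves (i).

The couple $(H^1(\ell^2),H^2(\ell^2))$ is $K$-closed in $(L^1(\ell^2),L^2(\ell^2))$ (Bourgain, see \cite[Lemmas 4.3 and 4.5]{RW}). This means that a decomposition of an analytic function into an $L^1$ part and an $L^2$ part can be replaced by an analytic one, at the cost of a constant factor in each norm. Apply this to $Jg$ and then apply the left inverse of $J$. It follows that the infimum in (F3) may be restricted to decompositions inside $Y_v$. This gives (ii).
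\end{proof}

For $V$ we need a decomposition principle which keeps track of both norms. The construction is modelled on Rosenthal's sums with two norms \cite{Ro}.

\begin{lem}\label{pel}
We have $V\oplus V\prec_2V$. If $X=H^1_E$ and $X\prec_2V\prec_2X$, then $X\simeq V$.
\end{lem}
\begin{proof}
Consider Banach couples $X=(X^1,X^2)$ with $X^2\subset X^1$ contractively, and operators bounded in both norms. Put
\[\Sigma(X_k)=\big(\ell^1(X^1_k)+\ell^2(X^2_k),\ \ell^2(X^2_k)\big),\]
and write $\Sigma X$ if all $X_k=X$. Uniformly bounded operators act diagonally on such sums. The operation is associative, because
\[\ell^1\big(\ell^1(X^1)+\ell^2(X^2)\big)+\ell^2(\ell^2(X^2))=\ell^1(\ell^1(X^1))+\ell^2(\ell^2(X^2)).\]
By the proof of Lemma \ref{Y}(ii), $V=\Sigma(H^1_n)$. Let $U$ be the same sum with every term repeated infinitely often. Then $U\simeq\Sigma U$.

If $U\simeq X\oplus Y$, then $U\simeq\Sigma X\oplus\Sigma Y\simeq X\oplus U$. In particular $U\simeq U\oplus U$. If also $X\simeq U\oplus W$, then $X\simeq U\oplus X\simeq U$. By Lemma \ref{Y}(i), $H^1_n\prec_2H^1_m$ uniformly for all sufficiently large $m$. So $V\prec_2U\prec_2V$, and therefore $V\simeq U$ as couples.
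\end{proof}

\begin{lem}\label{pattern}
Let $E$ be idempotent. Let $C_k=\{a_k+jv_k:1\le j\le m_k\}$ be chords in which $E$ has density at least $\delta>0$, where $m_k\to\infty$ or $m_k=\infty$. Put $S_k=\{1\le j\le m_k:a_k+jv_k\in E\}$. There are operators $A,B$ on $H^1$, bounded in both norms, such that $BA=\mathrm{id}$ and, for each $n$, $A(H^1_n)\subset H^1_{S_k}$ for infinitely many $k$.
\end{lem}
\begin{proof}
A subsequence of $S_k$ converges pointwise to an idempotent set $S\subset\N$. It has positive density by Lemma \ref{dens}. By Klemes' theorem $S\supset Q\setminus\Lambda$, where $Q$ is a residue class in $\N$ and $\Lambda\subset Q$ is a finite union of lacunary sets. Choose an infinite lacunary set $\Lambda'\subset Q\setminus\Lambda$ and a bijection $\Lambda\cup\Lambda'\to\Lambda'$, and extend it by the identity to $Q$. By Paley's inequality it induces an isomorphism $A:H^1\simeq H^1_Q\to H^1_{Q\setminus\Lambda}$ which maps characters to characters. Let $B$ be the projection onto $H^1_{Q\setminus\Lambda}$ followed by $A^{-1}$.
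\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In case (e) the set $E$ is sparse by Lemma \ref{local}(i), so $H^1_E\simeq\ell^2$. In the other cases we show that $H^1_E$ and the stated space factor through each other, in both norms in case (d). The two decomposition principles then apply.

\emph{Factoring $H^1_E$.} By \eqref{thin}, $\#(Z\cap[1,X]^2)=O(X\log^2X)$. So (a) holds if $P\ne\emptyset$, and $E=Z$ in all other cases. Let $A_0,\ldots,A_r$ be the sparse set and the unions of the systems in Theorem \ref{cover}. Since idempotent sets form a Boolean algebra, $H^1_Z\prec_2\bigoplus_iH^1_{A_i}$. We have $H^1_{A_0}\prec_2\ell^2\prec_2V$. Theorem \ref{system} and Lemma \ref{Y} give $H^1_{A_i}\prec_2V$ when all $Y_v$ are finite dimensional. For a single step they give $H^1_{A_i}\prec H^1(\ell^2)$, and $H^1_{A_i}\prec H^1$ if there are finitely many chords. Hence $H^1_Z\prec H^1(\ell^2)$ always, $H^1_E\prec H^1$ in case (c), and $H^1_E\prec_2V$ in case (d).

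\emph{Factoring through $H^1_E$, case (d).} Extend longer and longer arithmetic progressions in $E$ to maximal ones in $\N^2$, with steps $v_k$ and $m_k$ terms. By Lemma \ref{dens} we may assume that $E$ has density at least $\frac12$ in each. Since (c) fails, $m_k<\infty$. Since (b) fails, no step is repeated infinitely often. So along a subsequence, a fixed coordinate of $|v_{k+1}|$ exceeds $24m_k$ times the same coordinate of $|v_k|$. With their endpoints removed, these progressions form a system.

Assign distinct chords to the spaces $H^1_n$ by Lemma \ref{pattern}. By Theorem \ref{system} and Lemma \ref{Y}(ii), the inclusion of $V$ in $(\bigoplus H^1)_{\mathrm{ind}}$ factors through $H^1_E$ in both norms. By Lemma \ref{Y}, the identity of $V$ factors through this inclusion. So $V\prec_2H^1_E$.

\emph{Case (c).} Apply Lemma \ref{pattern} with all $C_k=\ell\cap\N^2$. This gives $H^1\prec H^1_{E\cap\ell}\prec H^1_E$.

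\emph{Case (b).} The lines cannot have strictly positive finite slope. Otherwise any $N+1$ of them would have arbitrarily long blocks in a common dyadic rectangle, and Lemma \ref{dens} would contradict \eqref{thin}. So they have equations $\langle w,n\rangle=d_k$ with $w\ge0$. Along a subsequence $d_{k+1}>2d_k$, and their traces form a system with a single step.

Assign distinct chords to all pairs $(i,j)$ by Lemma \ref{pattern}, with $n=2^{j+1}$. By Theorem \ref{system} and (F1), the map $(f_i)_i\mapsto(\Delta_jf_i)_{i,j}$ on $H^1(\ell^2)$ factors through $H^1_E$. By (F2) this map has the bounded left inverse
\[(h_{ij})\mapsto\Big(\sum_j(\Delta_{j-1}+\Delta_j+\Delta_{j+1})h_{ij}\Big)_i.\]
So $H^1(\ell^2)\prec H^1_E$.

\emph{Case (a).} By \eqref{thin}, $Z$ has positive density on at most $N$ horizontal lines in each dyadic range of heights. So the density of $E$ is bounded below on infinitely many horizontal lines. As in case (b), $H^1(\ell^2)\prec H^1_E$. Since $H^1(\ell^2)$ is isomorphic to its square,
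\[H^1(\D^2)\prec H^1_P\prec H^1_E\oplus H^1_Z\prec H^1_E\oplus H^1(\ell^2)\simeq H^1_E.\]

\emph{The five spaces.} The five cases are realised by $\N^2$, $\N\times\{2^k\}_k$, $\N\times\{1\}$, the example of \cite{RW}, and $\{2^k\}_k\times\{1\}$. It remains to see that no relation in the chain
\[\ell^2\prec V\prec H^1\prec H^1(\ell^2)\prec H^1(\D^2)\]
can be reversed. The space $V$ contains all $H^1_n$ isometrically, so it is not isomorphic to $\ell^2$.

Bourgain \cite{B1,B2} proved that $H^1(\D^d;\ell^2)\not\prec H^1(\D^d)$ for every $d$. See \cite[Theorems 3.1 and 3.2]{KW} for this formulation, given there for the isomorphic dyadic spaces. So $H^1(\ell^2)\not\prec H^1$. By (F1), the relation $H^1(\D^2)\prec H^1(\ell^2)$ would give $H^1(\D^2;\ell^2)\prec H^1(\ell^2)\prec H^1(\D^2)$, which is also excluded.

Finally, $H^1$ contains $\ell^1(\ell^2)$ and $V$ does not (cf.\ \cite{MS}). Indeed, suppose that $(z_{kl})\subset V$ is equivalent to the basis of $\ell^1(\ell^2)$. The rows are weakly null. So we can choose $n^2$ vectors in each of $n$ rows, all supported on disjoint sets of summands up to arbitrarily small errors. By (F3), in each row one of them splits as $g'+g''$ with $\|g'\|_1\lesssim1/n$ and $\|g''\|_2\lesssim1$. The sum of these $n$ vectors has norm $O(n^{1/2})$, a contradiction.
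\end{proof}

\section{Independent sums over trees}

Well-founded trees were used to produce uncountably many complemented subspaces of $L^p$, $1<p<\infty$, $p\neq2$, by Bourgain, Rosenthal and Schechtman \cite{BRS}. Beyond the first few ordinals, their spaces are not complemented in $H^1$ \cite{KMS}. We use different spaces and a different invariant.

Identify $\N$ with the set of finite sequences of positive integers, in such a way that $i\le j$ whenever $i$ is an initial segment of $j$. We denote the latter relation by $i\sqsubseteq j$. A \emph{tree} is a nonempty set $T\subset\N$ closed under initial segments. It is \emph{well-founded} if it has no infinite chain. Put $p_1=1$, $d_k=kp_k$, $p_{k+1}=100d_kp_k$, and
\begin{align*}
\Gamma_i&=\{(a,b)\in\N^2:ap_i+b<d_i\},\\
E_T&=\{(d_i-ap_i-b,\ ap_i,\ bp_j):i\sqsubseteq j\in T,\ (a,b)\in\Gamma_i\}.
\end{align*}
Consider finitely supported arrays $z=(f_{ij})_{i\sqsubseteq j\in T}$ with $f_{ij}\in H^1_{\Gamma_i}$. Let $X_T$ be their completion in the norm
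\[\|z\|=\E|z|,\qquad |z|=\Big(\sum|f_{ij}(x_i,y_j)|^2\Big)^{1/2},\]
where all $x_i,y_j$ are independent and uniform on $\T$.

\begin{lem}\label{tree}
The set $E_T$ is idempotent, and $H^1_{E_T}\simeq X_T$.
\end{lem}
\begin{proof}
Let $\phi_k$ be the sum of the symbols of those $\Delta_j$ which are not identically zero on $[p_k,d_kp_k]$. Introduce variables $\theta_k\in\T$ and put
\[Af=\sum_ke_1(\theta_k)\sum_{a\ge1}\phi_k(ap_k)\widehat f(ap_k)e_a(x_k).\]
By \eqref{LP}, Lemma \ref{stein} with $v_k=p_k$ and $D_k=4d_k$, and Khintchine's inequality, $A:H^1\to L^1$ is bounded. By \eqref{LP} and (F3), so is the map $B:e_1(\theta_k)e_a(x_k)\mapsto e_{ap_k}$, defined on the span of these characters with $1\le a\le d_k$.

Given a polynomial in $H^1(\D^3)$, keep its first variable $t$. Apply $A$ to the second variable, and a copy of $A$ with variables $\theta_j',y_j$ to the third. Then average over $\tau\in\T$ under the translation
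\[t\mapsto t+\tau,\qquad \theta_i\mapsto\theta_i-d_i\tau,\qquad x_i\mapsto x_i+p_i\tau,\qquad y_j\mapsto y_j+\tau.\]
The term with indices $i,j,a,b$ and frequency $n_1$ in $t$ survives exactly when $n_1+ap_i+b=d_i$.

Next keep only the pairs $i\sqsubseteq j\in T$. This is bounded by Khintchine's inequality in $\theta$ and $\theta'$. The remaining terms have $a\le d_i$ and $b\le d_j$, so their weights $\phi_i(ap_i)\phi_j(bp_j)$ equal $1$. Applying $B$ twice, we obtain the projection onto $H^1_{E_T}$. It is bounded by (F1).

The same operators identify the range with $X_T$. Indeed, the averaged function is invariant under the above translations, so we may put $t=0$ without changing its norm.
\end{proof}

Write $A<B$ if $A,B$ are finite subsets of $\N$ with $\max A<\min B$. Call an array $(z_{kl})_{k<l}$ in a Banach space \emph{admissible} if
\[\Big\|\sum_{(k,l)\in A\times B}\pm z_{kl}\Big\|\le(\#A\,\#B)^{1/2}\]
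for all signs, whenever $A<B$ and one of $A,B$ is a singleton.

\begin{lem}\label{wf}
Let $T$ be well-founded and let $(z_{kl})\subset X_T$ be admissible. For every $n$ there are $n$-element sets $A<B$ and signs such that $\|\sum_{A\times B}\pm z_{kl}\|\le Cn$, where $C$ is an absolute constant.
\end{lem}
\begin{proof}
\emph{Choice of rows.} For $S\subset T$ let $P_S$ keep the entries with $i\in S$. The formula
\[\rho_{kl}(S)=\E\big(|P_Sz_{kl}|^2/|z_{kl}|\big)\]
defines a measure on $T$ of mass at most $1$. By Cauchy--Schwarz, $\|P_Sz_{kl}\|^2\le\rho_{kl}(S)$. Restricting $l$ to a subsequence, assume that $\rho_{kl}\to\rho_k$ pointwise on $T$ for every $k$.

Embed $T$ in $\{0,1\}^\N$ by sending a node to the set of its initial segments. Since $T$ is well-founded, the image is compact. The cones $\{j:i\sqsubseteq j\}$ are closed. Restricting $k$ to a subsequence, assume that $\rho_k\to\rho$ in the weak$^*$ topology. Choose a finite subtree $R$ with $\rho(T\setminus R)<n^{-2}$. Let $r,s$ be large integers, to be chosen depending only on $R$ and $n$.

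If $S\subset T\setminus R$ is finite, then the set $\widehat S$ of nodes outside $R$ which are comparable with a node of $S$ is closed. So $\limsup_k\rho_k(\widehat S)\le\rho(\widehat S)<n^{-2}$. Hence we can choose inductively $k_1<\ldots<k_r$ and finite sets $S_1,\ldots,S_r\subset T\setminus R$ such that nodes from different $S_a$ are incomparable and
\[\rho_{k_a}\big(T\setminus(R\cup S_a)\big)<n^{-2}.\]

\emph{Choice of columns.} Let $q_0=\max(R\cup\bigcup S_a)$. Each row of an admissible array is weakly null, and the entries with $j\le q$ form a finite dimensional space. So we can choose inductively $k_r<l_1<\ldots<l_s$ and $q_0<q_1<\ldots<q_s$ such that, for all $a,b$, each of the following three parts of $z_{k_al_b}$ has norm less than $1/n$:
\[j\le q_{b-1};\qquad i\le q_{b-1}\text{ and }i\notin R\cup S_a;\qquad j>q_b.\]
Put $J_b=(q_{b-1},q_b]$. Since always $i\le j$, up to an error of norm at most $3/n$ we have
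\[z_{k_al_b}=u_{ab}+v_{ab}+w_{ab}.\]
Here all three parts have $j\in J_b$, and they have $i\in R$, $i\in S_a$ and $i\in J_b$ respectively. By admissibility and Khintchine's inequality, for each of the three arrays, any $m$ entries from one row or one column have $L^1(\ell^2)$ norm $O(m^{1/2})$.

\emph{The part $u$.} There is $\Lambda=\Lambda(R)$ such that $\|f\|_\infty\le\Lambda\|f\|_1$ for $f\in H^1_{\Gamma_i}$, $i\in R$. Since $(\sum\|f_{ij}\|_1^2)^{1/2}\le\|z\|$, we get $|u_{ab}|\le\Lambda$. Put $U_a=s^{-1}\sum_b|u_{ab}|^2$ and take $s\ge\max(\Lambda^4,n^2)$. For fixed $x$ the summands are independent, so $\|U_a-\E_yU_a\|_2\le1$.

The functions $\E_yU_a$ lie in a bounded subset of a finite dimensional space of polynomials, which depends only on $R$. If $r$ is large, there is therefore a set $A_0$ of $n^2$ indices $a$ for which these functions differ uniformly by at most $1$. Then $\|U_a-U_{a_0}\|_1\le3$ for $a,a_0\in A_0$, and
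\[\E\Big(n^{-2}\sum_{a\in A_0}U_a\Big)^{1/2}\le\E U_{a_0}^{1/2}+3^{1/2}\lesssim1.\]
Choose $n$-element sets $A'\subset A_0$ and $B'\subset\{1,\ldots,s\}$ uniformly at random. By concavity, the mean value of $\sq{(u_{ab})_{A'\times B'}}$ is $O(n)$.

\emph{The parts $w$ and $v$.} For fixed $a$ the variables $|w_{ab}|$ are independent. By (F3), $|w_{ab}|=g_{ab}'+g_{ab}''$ with $\sum_b\|g'_{ab}\|_1\lesssim s^{1/2}$ and $\sum_b\|g''_{ab}\|_2^2\lesssim s$. So the mean value of $\sq{(w_{ab})_{A'\times B'}}$ is $O(n^2s^{-1/2}+n)=O(n)$.

For fixed $b$ the variables $|v_{ab}|$ are independent, because no node $j$ extends nodes from two different sets $S_a$. The same argument applies to them, with $\#A_0=n^2$ in place of $s$.

The errors contribute at most $3n$. Hence $\sq{(z_{k_al_b})_{A'\times B'}}\lesssim n$ for some $A',B'$. Averaging over signs finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
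It suffices to take $d=3$. Suppose that $T$ has an infinite chain $i_1<i_2<\ldots$. Given $n$, we may assume $i_1>4n$. The function $g=e_nK_n$ has spectrum in $[1,2n-1]$. Let $z_{kl}\in X_T$ have the single entry $n^{-1/2}g\otimes g$, at the position $(i_k,i_l)$. For all signs and all $A<B$,
\[\Big\|\sum_{A\times B}\pm z_{kl}\Big\|=n^{-1/2}\gamma(\#A)\gamma(\#B),\qquad \gamma(m)=\E\Big(\sum_{k\le m}|g(x_k)|^2\Big)^{1/2}.\]
We have $\gamma(1)=1$ and $\gamma(m)\le(nm)^{1/2}$. Also $\gamma(n)\gtrsim n$, since $|g|\gtrsim n$ on a set of measure $\gtrsim1/n$. So the array is admissible, and all its signed $n\times n$ sums have norm $\gtrsim n^{3/2}$. As $n$ is arbitrary, Lemma \ref{wf} shows that $X_T$ does not embed in $X_{T'}$ for any well-founded $T'$.

For a fixed separable Banach space $Y$, the set of trees $T$ such that $H^1_{E_T}$ embeds in $Y$ is analytic. Indeed, an embedding is given by a constant and a family $(y_m)\in Y^{\N^3}$ which satisfy a two-sided estimate for each finite rational combination supported in $E_T$. This is a Borel condition.

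Suppose that the spaces $X_T$ with $T$ well-founded fell into countably many isomorphism classes $Y_1,Y_2,\ldots$. Then a tree $T$ would be well-founded if and only if $H^1_{E_T}$ embeds in some $Y_m$. But the set of well-founded trees is not analytic \cite[27.1]{Ke}. Together with Lemma \ref{tree}, this proves the theorem.
\end{proof}

\section{Remarks and open questions}

The sets $\bigcup_k\{n:n_1+n_2=d_k,\ N_k\mid n_1\}$ of \cite{RW,R} fail (a), (b) and (c), because $d_k$ is lacunary and $N_k\to\infty$. So their ranges are isomorphic to $V$ if $d_k/N_k$ is unbounded, and to a Hilbert space otherwise.

Let $R$ be Rosenthal's sequence space, with the norm $\|a\|_\infty+\|a\|_{\ell^2(w)}$. It was left open in \cite[Section 6]{RW} whether $V$ is isomorphic to its predual.

\begin{thm}
For no weight $w$ is $V^*$ isomorphic to a complemented subspace of $R$.
\end{thm}
\begin{proof}
Since $\ell^1(\ell^2)\prec H^1$, the Fej\'er approximation in Lemma \ref{Y} shows that $\ell^1_n(\ell^2_n)\prec V$ uniformly in $n$. If $V^*\prec R$, there are uniformly bounded operators $A:\ell^\infty_n(\ell^2_n)\to R$ and $B$ with $BA=\mathrm{id}$.

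Let $f_{ij}$ be the image of the $j$-th unit vector of the $i$-th block. Averaging over signs gives $\sum_i\|f_{ij}\|^2_{\ell^2(w)}\le\|A\|^2$ for each $j$. So for some $i$ the sequence $F=(\sum_j|f_{ij}|^2)^{1/2}$ satisfies $\|F\|_{\ell^2(w)}\le\|A\|$. Also $\|F\|_\infty\le\|A\|$. The maps $x\mapsto Ax/F$ and $y\mapsto B(Fy)$, followed by the projection onto the $i$-th block, factor the identity of $\ell^2_n$ through $\ell^\infty$ with a uniform bound. This is impossible, since the projection constant of $\ell^2_n$ is of order $n^{1/2}$.
\end{proof}

The proof of Theorem \ref{B} gives at least $\aleph_1$ isomorphic types. We do not know whether one can prove that there are continuum many.

\end{document}
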